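\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dn}{\partial_\eta}
\newcommand{\eps}{\varepsilon}

\title{Global existence and blow-up for reaction diffusion systems with non-matching boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction-diffusion systems in which some components have prescribed values on the boundary, while the others satisfy Neumann or Robin conditions. For systems with linear intermediate sums and polynomial growth, we prove global existence in every dimension, provided that the species supplied through a Dirichlet condition are consumed at an at most quadratic rate. The exponent two is optimal. For the system of Bebernes and Lacey with a nondecreasing rate $h$, we show that all solutions are global if and only if $\int^\infty s\,ds/h(s)=\infty$. For cubic autocatalysis, a Robin eigenvalue separates boundedness from exponential growth.
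\end{abstract}

\section{Introduction}
An open chemical reactor exchanges matter with its surroundings, and its wall need not treat all species alike. A substrate may be held at the concentration of a reservoir, while a product is unable to leave. This leads to systems of the form
\begin{equation}\label{sys}
\begin{aligned}
\partial_t u_i&=d_i\Delta u_i+f_i(u) &&x\in\Omega,\quad t>0,\quad 1\le i\le m,\\
u_i&=g_i &&x\in M,\quad t>0,\quad i\in\mathcal D,\\
d_i\dn u_i+\kappa_iu_i&=g_i &&x\in M,\quad t>0,\quad i\notin\mathcal D,\\
u&=u_0 &&x\in\Omega,\quad t=0.
\end{aligned}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $M=\partial\Omega$, and $\dn$ is the outward normal derivative. The set $\mathcal D\subset\{1,\dots,m\}$ is arbitrary, $d_i>0$ and $\kappa_i\ge0$ are constants, and the data $g_i$ and $u_0$ are nonnegative.

When all components satisfy the same type of boundary condition, there is a well developed theory, surveyed by Pierre \cite{P}. The duality method of Hollis, Martin and Pierre \cite{HMP} and Morgan \cite{M} gives global existence for polynomially bounded reactions with a triangular, or ``intermediate sums'', structure. For quadratic reactions, control of the total mass is enough \cite{FMT}. The situation changes when the boundary conditions do not match. Bebernes and Lacey \cite{BL1,BL2} found that solutions of
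\begin{equation}\label{BL}
u_t=a\Delta u-uv^\beta,\quad v_t=b\Delta v+uv^\beta\quad\text{in }\Omega,\qquad u=1,\quad \dn v=0\quad\text{on }M
\end{equation}
can blow up in finite time if $\beta>2$, even when $a=b$. Hollis \cite{H} discussed the resulting question of global existence for \eqref{sys} and answered it under additional structural assumptions. Martin and Pierre \cite{MP} examined the possible combinations of boundary conditions for two equations with a balance law. To our knowledge, the range $1<\beta\le2$ in \eqref{BL} has remained open. Its endpoint is the reaction $uv^2$ of the Brusselator, Gray--Scott and Schnakenberg models. Recent results do not cover this situation. In \cite{DAK}, Dirichlet and Robin conditions may be combined, but the Dirichlet data must vanish. The results on superexponential rates in \cite{DA} and \cite{Wang} concern homogeneous Neumann conditions and the real line.

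The difficulty is that \eqref{sys} has no evident bound on the total mass. If a species with a positive Dirichlet value is consumed at rate $K$, it decays across a layer of width about $K^{-1/2}$, and mass enters the domain at a rate of about $\sqrt K$. In \eqref{BL}, the product therefore behaves as though it satisfied the flux condition $b\,\dn v=\sqrt a\,v^{\beta/2}$. This suggests that global existence should hold whenever the consumption is at most quadratic, so that the induced flux is at most linear.

We prove this for every system with linear intermediate sums and polynomial growth (Theorem \ref{A}). For two equations we obtain a necessary and sufficient condition, with no assumption of polynomial growth (Theorem \ref{B}). In particular, all solutions of \eqref{BL} are global exactly when $\beta\le2$. For the reaction $uv^2$, we also find the rate at which the product must be removed to keep solutions bounded (Theorem \ref{C}).

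Our analysis treats the inflow as unknown Neumann data. We use the fact that Neumann data in $L_q(M\times(0,T))$ with $q>n+1$ produce bounded solutions. This was remarked by Brown and proved by Sharma and Morgan \cite{SM}, who combined it with duality to treat mass transport boundary conditions. It lets us bound the $L_p$ norms of the solution linearly by the inflow. In the other direction, we bound the inflow by the square root of the consumption in a thin layer. For quadratic consumption the two estimates are exactly balanced, so no power of the solution may be lost in passing from $\Omega$ to the layer. We make this passage with an $L_1$ bound on the reactions and a gradient estimate of the type introduced by Boccardo and Gallou\"et \cite{BG}.

\section{Notation, Definitions and Preliminary Estimates}
Throughout, $n\ge1$ and $\Omega\subset\mathbb R^n$ is bounded, open and connected, with $C^\infty$ boundary $M$.

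\subsection{Basic Notation}
We write $\Omega_T=\Omega\times(0,T)$ and $M_T=M\times(0,T)$, and $\|\cdot\|_{p,E}$ is the norm of $L_p(E)$. The spaces $W^{2,1}_p$ are those of \cite{LSU}. For $z\in\mathbb R^m_+$ we set $|z|=\sum_j z_j$, and $s^\pm=\max\{\pm s,0\}$ for real $s$. Let
\[
\rho(x)=\operatorname{dist}(x,M),\qquad \Omega^\ell=\{x\in\Omega:\rho(x)<\ell\},\qquad\Omega^\ell_T=\Omega^\ell\times(0,T),
\]
and let $\pi(x)$ be the point of $M$ nearest to $x$. Fix $\ell_0\in(0,1]$ so small that $(\pi,\rho)$ is a smooth diffeomorphism of $\overline{\Omega^{\ell_0}}$ onto $M\times[0,\ell_0]$, and $|\Delta\rho|\le1/(2\ell_0)$ on $\Omega^{\ell_0}$. On each normal segment of length $\ell_0$ we have $\sup|w|\le\ell_0^{-1}\int|w|+\int|\nabla w|$. Hence
\begin{equation}\label{trace}
\int_{\Omega^\ell}|w|\le C\ell\int_\Omega(|w|+|\nabla w|)\qquad\text{for }w\in C^1(\Ob),\quad 0<\ell\le\ell_0,
\end{equation}
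with $C$ depending only on $\Omega$.

We always assume that $f=(f_i):\mathbb R^m_+\to\mathbb R^m$ is locally Lipschitz and \emph{quasi-positive}, meaning that $f_i(z)\ge0$ when $z_i=0$. We also assume that $0\le g_i\in C^\infty(M)$, and that $u_0\in C^2(\Ob,\mathbb R^m_+)$ satisfies the boundary conditions.

\begin{definition}
A \emph{solution} of \eqref{sys} on $[0,T)$ is a function $u\in C^{2,1}(\Ob\times(0,T))$ which satisfies \eqref{sys} and belongs to $W^{2,1}_p(\Omega_{T'})$ for all $p<\infty$ and $T'<T$. It is \emph{global} if $T=\infty$.
\end{definition}

In particular, $u$ and $\nabla u$ are continuous on $\Ob\times[0,T)$.

\subsection{Preliminary Estimates}
The first lemma is the standard local theory; see \cite{Am,LSU,P}.

\begin{lemma}\label{local}
System \eqref{sys} has a unique maximal solution, defined on an interval $[0,T_{\max})$. It is componentwise nonnegative. If $T_{\max}<\infty$, then $u$ is unbounded on $\Omega_{T_{\max}}$.
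\end{lemma}

Let $W(t,x,y)$ be the heat kernel of the Neumann Laplacian on $\Omega$. It is symmetric in $x$ and $y$, and $\int_\Omega W\,dy=1$. If $d>0$, $x\in\Ob$, $t_0<t$, and $w$ has the regularity of a solution, then Green's formula gives
\begin{equation}\label{green}
\begin{aligned}
w(x,t)={}&\int_\Omega W(d(t-t_0),x,y)w(y,t_0)\,dy+\int_{t_0}^t\!\int_\Omega W(d(t-s),x,y)(w_s-d\Delta w)\,dy\,ds\\
&+\int_{t_0}^t\!\int_M W(d(t-s),x,y)\,d\,\dn w\,dS_y\,ds.
\end{aligned}
\end{equation}
The bounds on $W$ in the next lemma can be found in \cite{GS}. The bound on $\partial_tW=\Delta_yW$ follows from them by \cite{D}.

\begin{lemma}\label{kernel}
For each $t_*>0$ there are $c,C>0$ such that, for $x,y\in\Ob$ and $0<t\le t_*$,
\[
W(t,x,y)\ge ct^{-n/2}e^{-C|x-y|^2/t},\qquad W(t,x,y)+t|\Delta_yW(t,x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\]
\end{lemma}

Integrating these bounds, and using the semigroup property for $t\ge1$, we get
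\begin{equation}\label{kint}
\int_MW\,dS_y\le C(1+t^{-1/2}),\qquad\int_\Omega|\Delta_yW|\,dy\le C(1+t^{-1})\qquad\text{for all }t>0.
\end{equation}
The following is the part of the Neumann estimate of \cite{SM} that we need.

\begin{lemma}\label{sup}
Let $q>n+1$, $q'=q/(q-1)$ and $d>0$. The norms of $(y,t)\mapsto W(dt,x,y)$ in $L_{q'}(M\times(0,1))$ and $L_{q'}(\Omega\times(0,1))$ are bounded uniformly in $x$. Consequently, for $T\le1$ and $w$ as in \eqref{green},
\[
\sup_{\Omega_T}w\le\|w(\cdot,0)\|_{\infty,\Omega}+C\|(w_t-d\Delta w)^+\|_{q,\Omega_T}+C\|(d\,\dn w)^+\|_{q,M_T},
\]
where $C$ depends only on $\Omega$, $d$ and $q$.
\end{lemma}

\begin{proof}
For $t\le1$, Lemma \ref{kernel} bounds the integrals of $W(dt,x,\cdot)^{q'}$ over $M$ and over $\Omega$ by $Ct^{(n-1-nq')/2}$. This is integrable on $(0,1)$ because $q'<(n+1)/n$. Now apply H\"older's inequality in \eqref{green}.
\end{proof}

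\begin{lemma}\label{dual}
Let $1<p<\infty$, $q>n+1$, $d>0$ and $T\le1$. Suppose $0\le\vartheta\in C_c^\infty(\Omega_T)$ and $\|\vartheta\|_{p',\Omega_T}\le1$. Then the solution of
\[
-\varphi_t-d\Delta\varphi=\vartheta\ \text{ in }\Omega_T,\qquad\dn\varphi=0\ \text{ on }M_T,\qquad\varphi(\cdot,T)=0
\]
is nonnegative and satisfies
\[
\|\varphi\|_{p',\Omega_T}\le T,\qquad\|\Delta\varphi\|_{p',\Omega_T}+\|\varphi(\cdot,0)\|_{1,\Omega}+\|\varphi\|_{q',M_T}\le C,
\]
where $C$ depends only on $\Omega$, $d$, $p$ and $q$.
\end{lemma}

\begin{proof}
The bound on $\Delta\varphi$ is the $W^{2,1}_{p'}$ estimate for the Neumann problem \cite[Chapter IV, \S9]{LSU}. It is uniform in $T\le1$ because $\vartheta$ can be extended by zero. Next,
\[
\varphi(y,s)=\int_s^T\!\int_\Omega W(d(t-s),x,y)\vartheta(x,t)\,dx\,dt\ge0.
\]
The heat semigroup is contractive in $L_{p'}$ and in $L_1$, which gives the bounds on $\|\varphi\|_{p',\Omega_T}$ and $\|\varphi(\cdot,0)\|_{1,\Omega}$. Minkowski's inequality and Lemma \ref{sup} give $\|\varphi\|_{q',M_T}\le C\|\vartheta\|_{1,\Omega_T}\le C$.
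\end{proof}

\section{Statements of Main Results}
Set $G_i=\max_Mg_i$. We say that component $i$ of \eqref{sys} is \emph{fed} if $i\in\mathcal D$ and $G_i>0$. We use the following conditions, in which $L>0$ and $N\ge1$ are constants.
\begin{itemize}
\item[(H1)] There are numbers $\alpha_{ij}\ge0$, with $\alpha_{ii}=1$, such that
\[
\sum_{j=1}^i\alpha_{ij}f_j(z)\le L(1+|z|)\qquad\text{for all }z\in\mathbb R^m_+,\quad1\le i\le m.
\]
\item[(H2)] $f_i(z)\le L(1+|z|)^N$ for all $z\in\mathbb R^m_+$ and $1\le i\le m$.
\item[(H3)] If component $i$ is fed, then
\[
f_i(z)\ge-L(1+|z|)^2\qquad\text{for all }z\in\mathbb R^m_+\text{ with }z_i\le G_i.
\]
\end{itemize}

\begin{remark}
(H1) and (H2) are the intermediate sums and growth conditions of \cite{M}. Condition (H3) concerns only the fed components, and only concentrations below their largest boundary value. For a polynomial $f_i$, it holds if every negative term has degree at most two in the variables other than $z_i$.
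\end{remark}

\begin{theorem}\label{A}
Suppose {\rm(H1), (H2)} and {\rm(H3)} hold. Then, for every choice of $\mathcal D$, of the coefficients and of the initial data, the solution of \eqref{sys} is global.
\end{theorem}

The next result shows that the exponent in (H3) cannot be increased, and gives the exact borderline for two equations. Let $a,b>0$, let $g\in C^\infty(M)$ be strictly positive, and consider
\begin{equation}\label{two}
\begin{aligned}
u_t&=a\Delta u-R(u)h(v),\qquad v_t=b\Delta v+R(u)h(v)&&x\in\Omega,\quad t>0,\\
u&=g,\qquad\dn v=0&&x\in M,\quad t>0,
\end{aligned}
\end{equation}
with initial data $(u_0,v_0)$.

\begin{theorem}\label{B}
Suppose $R,h:[0,\infty)\to[0,\infty)$ are locally Lipschitz and positive on $(0,\infty)$, $R(0)=0$, and $h$ is nondecreasing. If
\begin{equation}\label{osgood}
\int_1^\infty\frac{s}{h(s)}\,ds=\infty,
\end{equation}
then every solution of \eqref{two} is global. If \eqref{osgood} fails, then every solution with $v_0\not\equiv0$ blows up in finite time.
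\end{theorem}

\begin{corollary}
Let $\beta\ge1$ and $v_0\not\equiv0$. The solution of \eqref{BL} is global if and only if $\beta\le2$.
\end{corollary}

\begin{remark}
Blow-up for $\beta>2$ was discovered in \cite{BL1,BL2}. Condition \eqref{osgood} is the counterpart of Walter's criterion \cite{Wa} for the heat equation with the nonlinear flux $\sqrt{h(v)}$.
\end{remark}

Our last result concerns cubic autocatalysis. With $a,b,g$ as above and constants $A_1,A_2,B,k_1,k\ge0$, consider
\begin{equation}\label{cubic}
\begin{aligned}
u_t&=a\Delta u-uv^2+Bv+A_1-k_1u&&x\in\Omega,\quad t>0,\\
v_t&=b\Delta v+uv^2-(B+k)v+A_2&&x\in\Omega,\quad t>0,\\
u&=g,\qquad\dn v=0&&x\in M,\quad t>0.
\end{aligned}
\end{equation}
Define
\begin{equation}\label{Lambda}
\Lambda=\max\Big\{\sqrt a\int_Mg\,w^2-b\int_\Omega|\nabla w|^2:\ w\in W^1_2(\Omega),\ \|w\|_{2,\Omega}=1\Big\}.
\end{equation}
Taking $w$ constant shows that $\Lambda>0$.

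\begin{theorem}\label{C}
Every solution of \eqref{cubic} is global, and the following hold.
\begin{itemize}
\item[\rm(i)] If $k>\Lambda$, then every solution is bounded on $\Omega\times(0,\infty)$.
\item[\rm(ii)] If $k\le\Lambda$, then $\limsup_{t\to\infty}t^{-1}\log\|v(\cdot,t)\|_{\infty,\Omega}\le\Lambda-k$.
\item[\rm(iii)] Let $k<\Lambda$. There is a number $S_*$, depending on the initial data only through $\|u_0\|_{\infty,\Omega}$, such that if $\min v_0\ge S_*$, then
\[
t^{-1}\log v(x,t)\to\Lambda-k\qquad\text{as }t\to\infty,\text{ uniformly in }x\in\Ob.
\]
The same limit holds for every solution with $\min_{\Ob}v(\cdot,t)\to\infty$.
\end{itemize}
\end{theorem}

Section 4 contains the basic estimate for the inflow. Theorem \ref{A} is proved in section 5, and Theorems \ref{B} and \ref{C} in section 6. Section 7 gives examples.

\section{$L_q$ Estimates for the Inflow}
In this section we consider a single nonnegative function with prescribed boundary values. We bound its inflow by the consumption in a layer, whose width we are free to choose. We use the convention $1/\infty=0$.

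\begin{lemma}\label{flux}
Let $d>0$ and $0\le g\in C^\infty(M)$, with $G=\max g>0$. Suppose $w\ge0$ belongs to $W^{2,1}_p(\Omega_T)$ for all $p<\infty$, $w=g$ on $M_T$, and
\[
w_t-d\Delta w\ge-\mu\qquad\text{a.e. on the set }\{w<G\},
\]
where $0\le\mu\in L_\infty(\Omega_T)$. There is $\ell_1\in(0,\ell_0]$, depending only on $\Omega$, $g$ and $\|\nabla w(\cdot,0)\|_{\infty,\Omega}$, such that for all $0<\ell\le\ell_1$ and $1\le q\le\infty$,
\begin{equation}\label{fluxest}
\|(d\,\dn w)^+\|_{q,M_T}\le\frac{2dG}{\ell}(|M|T)^{1/q}+(2\ell)^{1-1/q}\|\mu\|_{q,\Omega^\ell_T}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega^\ell$ set $\psi=2\rho/\ell-\rho^2/\ell^2$. Then $\rho/\ell\le\psi\le1$, $\dn\psi=-2/\ell$ on $M$, and
\[
\Delta\psi=-\frac2{\ell^2}+\frac2\ell\Big(1-\frac\rho\ell\Big)\Delta\rho\le-\frac1{\ell^2}.
\]
Choose $\ell_1\le\ell_0$ so that $G/\ell_1^2\ge\|\Delta(g\circ\pi)\|_{\infty,\Omega^{\ell_0}}$ and $G/\ell_1\ge\|\nabla w(\cdot,0)\|_{\infty,\Omega}$. Put $z=g\circ\pi-G\psi$. Then $z\le G$ and $\Delta z\ge0$. Also $z=w$ where $\rho=0$, $z\le0\le w$ where $\rho=\ell$, and $z\le g\circ\pi-G\rho/\ell\le w(\cdot,0)$.

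For $\theta\in L_\infty(\Omega^\ell_T)$, let $Z[\theta]$ solve $Z_t-d\Delta Z=\theta$ in $\Omega^\ell_T$, with $Z=0$ on the parabolic boundary. It belongs to $W^{2,1}_p$ for all $p<\infty$. Define
\[
\mathcal T\theta=-d\,\dn Z[\theta]\quad\text{on }M_T.
\]
By the maximum principle, $\theta\ge0$ implies $Z[\theta]\ge0$ and $\mathcal T\theta\ge0$.

The function $y=z-Z[\mu]-w$ is nonpositive on the parabolic boundary of $\Omega^\ell_T$. Where $y>0$ we have $w<G$, and therefore $y_t-d\Delta y\le0$. Multiplying by $y^+$ and integrating shows that $y\le0$. Since $y=0$ on $M_T$, we have $\dn y\ge0$ there, that is,
\begin{equation}\label{ptflux}
d\,\dn w\le\frac{2dG}\ell+\mathcal T\mu.
\end{equation}

It remains to estimate $\mathcal T$. By comparison $Z[1]\le\ell^2\psi/d$, with equality on $M$, so $\mathcal T1\le2\ell$. This proves \eqref{fluxest} for $q=\infty$. If $\theta\ge0$, then $Z[\theta]$ has nonpositive outward normal derivative on all of $\partial\Omega^\ell$. Integrating its equation gives $\|\mathcal T\theta\|_{1,M_T}\le\|\theta\|_{1,\Omega^\ell_T}$. Finally, at each point of $M_T$ the map $\theta\mapsto\mathcal T\theta$ is a positive linear functional, so H\"older's inequality yields
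\[
(\mathcal T\mu)^q\le(\mathcal T1)^{q-1}\,\mathcal T(\mu^q)\le(2\ell)^{q-1}\mathcal T(\mu^q).
\]
Integrating over $M_T$ and using \eqref{ptflux}, we obtain \eqref{fluxest}.
\end{proof}

\section{Proof of Theorem \ref{A}}
Assume (H1)--(H3), and fix
\[
q=n+2,\qquad p=\max\{4,N\}\,q.
\]
In this section, $C$ denotes constants that depend only on $\Omega$, $m$, $L$, $N$ and the $d_i$, $g_i$, $\alpha_{ij}$. It is essential that they are independent of the initial data and of $T$. For $T\le1$ with $T<T_{\max}$, define
\[
F=\sum_{i=1}^m(d_i\dn u_i)^+\quad\text{on }M_T,\qquad\Phi=\Phi(T)=1+\|u_0\|_{\infty,\Omega}+\|F\|_{q,M_T}.
\]
The number $\Phi$ is finite.

\subsection{Estimates in Terms of the Inflow}
We begin with the duality argument of \cite{HMP,M}, using the Neumann dual problem for every component.

\begin{lemma}\label{Lp}
There is $\tau_0\in(0,1]$, independent of the initial data, such that $\|u\|_{p,\Omega_T}\le C\Phi$ if $T\le\tau_0$.
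\end{lemma}

\begin{proof}
Fix $i$, and let $\vartheta$ and $\varphi$ be as in Lemma \ref{dual} with $d=d_i$. Multiplying the equation for $u_j$ by $\varphi$ and integrating by parts gives
\[
\int_{\Omega_T}u_j\vartheta=\int_{\Omega_T}f_j(u)\varphi+(d_j-d_i)\int_{\Omega_T}u_j\Delta\varphi+\int_\Omega u_j(\cdot,0)\varphi(\cdot,0)+\int_{M_T}\varphi\,d_j\dn u_j.
\]
By Lemma \ref{dual}, the sum of the last two terms is at most $C\Phi$. Multiply by $\alpha_{ij}$, sum over $j\le i$, and use (H1) and Lemma \ref{dual}. This gives
\[
\int_{\Omega_T}u_i\vartheta\le C\Big(\Phi+T\|u\|_{p,\Omega_T}+\sum_{j<i}\|u_j\|_{p,\Omega_T}\Big).
\]
The supremum of the left side over $\vartheta$ is $\|u_i\|_{p,\Omega_T}$. Induction on $i$ yields $\|u\|_{p,\Omega_T}\le C\Phi+CT\|u\|_{p,\Omega_T}$. Choose $\tau_0$ so that $C\tau_0\le1/2$.
\end{proof}

\begin{lemma}\label{grad}
If $T\le\tau_0$, then for each $i$,
\[
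\|f_i(u)\|_{1,\Omega_T}\le C\Phi\qquad\text{and}\qquad\int_{\Omega_T}\frac{|\nabla u_i|^2}{(\Phi+u_i)^2}\le C.
\]
\end{lemma}

\begin{proof}
Integrating the equation for $u_i$ and using $u_i(\cdot,T)\ge0$ gives $\int_{\Omega_T}f_i(u)\ge-C\Phi$. Hence
\[
\int_{\Omega_T}f_i(u)^-\le\int_{\Omega_T}f_i(u)^++C\Phi.
\]
On the other hand, (H1) implies $f_i(u)^+\le L(1+|u|)+\sum_{j<i}\alpha_{ij}f_j(u)^-$. The first estimate follows from these two inequalities and Lemma \ref{Lp}, by induction on $i$.

Next let $J(s)=\int_0^sr(\Phi+r)^{-1}dr$, so that $0\le J(s)\le s$ and $0\le J'\le1$. Multiplying the equation for $u_i$ by $J'(u_i)$, we find
\[
\int_\Omega J(u_i(\cdot,T))+d_i\int_{\Omega_T}\frac{\Phi\,|\nabla u_i|^2}{(\Phi+u_i)^2}\le\int_\Omega u_i(\cdot,0)+\int_{\Omega_T}f_i(u)^++\int_{M_T}F\le C\Phi.
\]
Division by $\Phi$ gives the second estimate.
\end{proof}

The next lemma shows that the solution cannot concentrate in a boundary layer.

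\begin{lemma}\label{layer}
If $T\le\tau_0$ and $0<\ell\le\ell_0$, then $\|(1+|u|)^2\|_{q,\Omega^\ell_T}\le C\ell^{1/q}\Phi^2$.
\end{lemma}

\begin{proof}
Let $w=1+u_i/\Phi$. By Lemmas \ref{Lp} and \ref{grad}, the integrals of $w^{4q}$ and $|\nabla w|^2/w^2$ over $\Omega_T$ are at most $C$. Moreover,
\[
|\nabla w^{2q}|=2q\,w^{2q}\frac{|\nabla w|}w\le q\,w^{4q}+q\frac{|\nabla w|^2}{w^2}.
\]
Applying \eqref{trace} to $w^{2q}$ and integrating in time gives $\int_{\Omega^\ell_T}(\Phi+u_i)^{2q}\le C\ell\,\Phi^{2q}$. Since $1+|u|\le\sum_i(\Phi+u_i)$, the lemma follows.
\end{proof}

\subsection{Global Existence}
\begin{proof}[Proof of Theorem \ref{A}]
Suppose $T_{\max}<\infty$. Let $\tau\in(0,\tau_0]$ be a number that will be chosen independently of the initial data. By restarting the solution at a later time, we may assume $T_{\max}\le\tau$. Let $T<T_{\max}$.

If $i\notin\mathcal D$, then $d_i\dn u_i\le G_i$. If $i\in\mathcal D$ and $G_i=0$, then $\dn u_i\le0$ because $u_i\ge0$. If component $i$ is fed, then (H3) allows us to apply Lemma \ref{flux} with $\mu=L(1+|u|)^2$. Together with Lemma \ref{layer}, it gives
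\[
\|(d_i\dn u_i)^+\|_{q,M_T}\le\frac{C\tau^{1/q}}\ell+C\ell\,\Phi^2\qquad\text{for }0<\ell\le\ell_1.
\]
Here $\ell_1$ depends on the initial data, but not on $T$. Take $\ell=\min\{\ell_1,\tau^{1/(2q)}/\Phi\}$. Then the right side is at most $C/\ell_1+C\tau^{1/(2q)}\Phi$. Summing over $i$, we arrive at
\[
\Phi(T)\le C_0+C\tau^{1/(2q)}\Phi(T),
\]
where $C_0$ depends on the initial data but not on $T$. Now choose $\tau$ so that $C\tau^{1/(2q)}\le1/2$. It follows that $\Phi(T)\le2C_0$ for all $T<T_{\max}$.

Thus $F\in L_q(M_{T_{\max}})$, and $u\in L_p(\Omega_{T_{\max}})$ by Lemma \ref{Lp}. Since $p\ge Nq$, (H2) gives $f_i(u)^+\in L_q(\Omega_{T_{\max}})$. By Lemma \ref{sup}, $u$ is bounded on $\Omega_{T_{\max}}$. This contradicts Lemma \ref{local}.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}
In both theorems the reactant $u$ is bounded, and we can use the heat kernel itself as the dual function. Given $k\ge0$, $x\in\Ob$ and $t>0$, write
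\[
\Psi(y,s)=e^{-k(t-s)}W(b(t-s),x,y),\qquad\langle w\rangle_s=\int_\Omega w(y,s)\Psi(y,s)\,dy\qquad(s<t).
\]
For \eqref{two} we take $k=0$. Applying \eqref{green} to $e^{ks}w$ gives
\begin{equation}\label{greenk}
w(x,t)=\langle w\rangle_{t_0}+\int_{t_0}^t\langle w_s-b\Delta w+kw\rangle_s\,ds+\int_{t_0}^t\!\int_M\Psi\,b\,\dn w.
\end{equation}
The following lemma transfers the inflow of $u$ to $v$, up to a logarithmic error. Related heat kernel estimates in the whole space appear in \cite{HLV,LRR}.

\begin{lemma}\label{transfer}
Let $(u,v)$ solve \eqref{two} or \eqref{cubic}, with $u\le U$. If $0\le t_0<t<T_{\max}$ and $0<\tau\le t-t_0$, then
\[
\Big|\langle v\rangle_{t-\tau}-\langle v\rangle_{t_0}-\int_{t_0}^{t-\tau}\!\!\int_M\Psi\,a\,\dn u\Big|\le C+C\int_\tau^{t-t_0}e^{-ks}\Big(1+\frac1s\Big)ds,
\]
where $C$ depends only on $U$, $\Omega$ and the coefficients.
\end{lemma}

\begin{proof}
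We have $(u+v)_s=a\Delta u+b\Delta v-kv+E$, where $E=0$ for \eqref{two} and $E=A_1+A_2-k_1u$ for \eqref{cubic}. Since $\Psi_s=k\Psi-b\Delta\Psi$ and $\dn\Psi=\dn v=0$,
\[
\frac d{ds}\langle u+v\rangle_s=\int_M\Psi\,a\,\dn u+(a-b)\int_\Omega u\,\Delta\Psi+\langle ku+E\rangle_s.
\]
By \eqref{kint}, the last two terms are bounded in absolute value by $Ce^{-k(t-s)}(1+(t-s)^{-1})$. Integrate over $(t_0,t-\tau)$, and use $0\le\langle u\rangle_s\le U$.
\end{proof}

\subsection{The Integral Criterion}
Let $(u,v)$ solve \eqref{two}. By the maximum principle, $u\le U:=\|u_0\|_{\infty,\Omega}$. By \eqref{green}, the function $\underline v(t)=\min_{\Ob}v(\cdot,t)$ is nondecreasing. In this subsection, constants may depend on the initial data. We first prove a lower bound that matches Lemma \ref{flux}.

\begin{lemma}\label{lower}
There is $c_1>0$ with the following property. Suppose $0<\ell\le r\le\ell_0$, $2r^2\le t<T_{\max}$, and $h(v)\ge K>0$ on $\Omega^\ell\times(t-2r^2,t)$. Then
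\[
v(x,t)\ge\underline v(t-2r^2)+c_1\min\{1,K\ell^2\}\frac r\ell
\]
whenever $\rho(x)\le r$. If $r=\ell_0$, this holds for all $x\in\Ob$.
\end{lemma}

\begin{proof}
In either case there is $\xi\in M$ with $|x-\xi|\le Cr$. Choose a smooth function $0\le\chi\le1$ with compact support in $B(\xi,r)\times(t-2r^2,t-r^2)$, such that
\[
\chi=1\ \text{ on }B(\xi,r/2)\times(t-\tfrac74r^2,t-\tfrac54r^2),\qquad|\nabla\chi|^2+|\Delta\chi|+|\chi_s|\le Cr^{-2}.
\]
Set $\zeta=\chi\,(\rho/\ell)\big((1-\rho/\ell)^+\big)^3$. This is a $C^2$ function with $0\le\zeta\le1$ and $|\zeta_s|+|\Delta\zeta|\le C\ell^{-2}$. On $M$ we have $\zeta=0$ and $\dn\zeta=-\chi/\ell$. Also, $\zeta$ vanishes outside the set
\[
Q=(\Omega^\ell\cap B(\xi,r))\times(t-2r^2,t-r^2),
\]
whose measure is at most $C\ell r^{n+1}$. Let $\mu=R(u)h(v)=a\Delta u-u_s$. Multiplying by $\zeta$ and integrating by parts, we obtain
\[
c\,\frac{r^{n+1}}\ell\le\frac a\ell\int_{M_t}g\chi=\int_Q\mu\zeta-\int_Qu(\zeta_s+a\Delta\zeta)\le\int_Q\mu+\frac C{\ell^2}\int_Qu.
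\]
For each $\eps>0$ there is $C_\eps$ such that $z\le\eps+C_\eps R(z)$ for $z\in[0,U]$. Hence $u\le\eps+C_\eps\mu/K$ on $Q$. For a small fixed $\eps$, the resulting term $C\eps r^{n+1}/\ell$ is absorbed on the left, and
\[
\int_Q\mu\ge c\min\{1,K\ell^2\}\frac{r^{n+1}}\ell.
\]
By Lemma \ref{kernel}, $\Psi\ge cr^{-n}$ on $Q$. Since $\mu\ge0$, the result follows from \eqref{greenk} with $w=v$ and $t_0=t-2r^2$.
\end{proof}

\begin{corollary}\label{growth}
If a solution of \eqref{two} is global and $v_0\not\equiv0$, then $\underline v(t)\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{green} and Lemma \ref{kernel}, $\underline v(1)>0$. Apply Lemma \ref{lower} with $\ell=r=\ell_0$ and $K=h(\underline v(1))$. It gives $\underline v(t)\ge\underline v(t-2\ell_0^2)+c$ for all $t\ge3$, with a fixed $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $h$ is nondecreasing, \eqref{osgood} is equivalent to $\sum_{j\ge0}4^j/h(2^j)=\infty$.

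\emph{Global existence.} Suppose $T_{\max}<\infty$, so that $v$ is unbounded. For large $j$, let $t_j$ be the first time at which $\|v(\cdot,t)\|_{\infty,\Omega}=2^j$, and set
\[
\delta_j=t_{j+1}-t_j,\qquad K_j=1+h(2^{j+1}).
\]
Then $\sum\delta_j<\infty$, and we consider only $j$ so large that $\delta_j\le1$. Up to time $t_{j+1}$ we have $R(u)h(v)\le CK_j$. Lemma \ref{flux}, with $q=\infty$ and $\ell=\ell_1K_j^{-1/2}$, gives $a\,\dn u\le C\sqrt{K_j}$ on $M_{t_{j+1}}$.

Take $t_0=t_j$, $t=t_{j+1}$ and $\tau=\min\{\delta_j,1/K_j\}$, and choose $x$ with $v(x,t)=2^{j+1}$. By \eqref{greenk}, $v(x,t)\le\langle v\rangle_{t-\tau}+C$. Lemma \ref{transfer} and \eqref{kint} now yield
\[
2^{j+1}\le2^j+C\sqrt{K_j\delta_j}+C+C\log(\delta_j/\tau).
\]
Here $\log(\delta_j/\tau)=(\log K_j\delta_j)^+\le\sqrt{K_j\delta_j}$. Therefore, for large $j$,
\[
\delta_j\ge c\,\frac{4^j}{K_j}\ge c'\frac{4^{j+1}}{h(2^{j+1})}.
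\]
Since $\sum\delta_j<\infty$, condition \eqref{osgood} fails.

\emph{Blow-up.} Suppose that \eqref{osgood} fails, $v_0\not\equiv0$ and $T_{\max}=\infty$. Set
\[
\hat\ell_j=h(2^j)^{-1/2},\qquad r_j=\max\{1,c_1^{-1}\}\,2^{j+1}\hat\ell_j.
\]
Then $\hat\ell_{j+1}\le\hat\ell_j\le r_j$ and $\sum r_j^2<\infty$. Choose $j_0$ so that $r_j\le\ell_0$ for all $j\ge j_0$. By Corollary \ref{growth}, there is a time $s_{j_0}$ with $\underline v(s_{j_0})\ge2^{j_0}$. Define $s_{j+1}=s_j+2r_j^2$. We claim that for $j\ge j_0$,
\[
v(x,t)\ge2^j\qquad\text{whenever }\rho(x)\le\hat\ell_j\text{ and }t\ge s_j.
\]
This holds for $j_0$. If it holds for $j$ and $t\ge s_{j+1}$, then Lemma \ref{lower} applies with $\ell=\hat\ell_j$, $r=r_j$ and $K=\hat\ell_j^{\,-2}$. It gives $v(x,t)\ge c_1r_j/\hat\ell_j\ge2^{j+1}$ for $\rho(x)\le r_j$, which proves the claim for $j+1$. The times $s_j$ increase to a finite limit $s_\infty$. On $M$ we then have $v(\cdot,s_\infty)\ge2^j$ for every $j$, which is impossible.
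\end{proof}

\subsection{Cubic Autocatalysis}
Let $(f_1,f_2)$ be the reaction terms of \eqref{cubic}. They are polynomial and quasi-positive, $f_1\le A_1+Bv$, and $f_1+f_2\le A_1+A_2$. Also $f_1\ge-(v^2+k_1)\max g$ when $u\le\max g$. So all solutions are global by Theorem \ref{A}.

Where $u\ge1$ we have $f_1\le A_1+B^2/4$. Let $z_0$ solve $-a\Delta z_0=A_1+B^2/4$ with $z_0=0$ on $M$. Comparison with $\max\{1,\|u_0\|_{\infty,\Omega}\}+z_0$ gives
\[
u\le U:=\max\{1,\|u_0\|_{\infty,\Omega}\}+\|z_0\|_{\infty,\Omega}\qquad\text{for all }t\ge0.
\]

The number $\Lambda$ is the principal eigenvalue of the Robin problem
\[
b\Delta\phi=\Lambda\phi\ \text{ in }\Omega,\qquad b\,\dn\phi=\sqrt a\,g\,\phi\ \text{ on }M.
\]
The eigenfunction $\phi$ is smooth and positive on $\Ob$, and we normalize it by $\min\phi=1$. For $\lambda\ge0$ and $S\ge1$, put
\[
Y(s)=Se^{\lambda s},\qquad V(y,s)=Y(s)\phi(y).
\]
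We need the inflow estimate with its exact constant. For the rest of this section, $C$ is independent of $S$ and $t$.

\begin{lemma}\label{sharp}
Fix $\lambda\ge0$ and $0<\eps<1/4$. For all sufficiently large $S$ and all $t>0$:
\begin{itemize}
\item[\rm(a)] if $v\le V$ on $\Omega_t$, then $a\,\dn u\le(1+4\eps)\sqrt a\,gV$ on $M\times(0,t]$;
\item[\rm(b)] if $t\ge1$ and $v\ge V$ on $\Omega_t$, then $a\,\dn u\ge(1-4\eps)\sqrt a\,gV$ on $M\times[1,t]$.
\end{itemize}
In {\rm(b)}, the required size of $S$ depends on the solution only through the bound $U$.
\end{lemma}

\begin{proof}
Extend $g$ to a smooth positive function on $\Ob$. Choose $\omega\in C^\infty(\Ob)$, positive in $\Omega$ and equal to $\rho\phi/\sqrt a$ near $M$. On $M$ we have $\omega=0$, $\dn\omega=-\phi/\sqrt a$ and $a|\nabla\omega|^2=\phi^2$.

(a) Fix $s_1\in(0,t]$, and set
\[
\sigma=(1+\eps)Y(s_1),\qquad z=g\,\frac{e^{-\sigma\omega}-\eps}{1-\eps}.
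\]
The set $\{z>0\}=\{\sigma\omega<\log(1/\eps)\}$ shrinks to $M$ as $S\to\infty$. On this set, for large $S$ and all $s\le s_1$,
\[
a\Delta z\ge\frac{ge^{-\sigma\omega}}{1-\eps}\big(\sigma^2a|\nabla\omega|^2-C\sigma\big)\ge\frac{ge^{-\sigma\omega}}{1-\eps}\big(Y(s_1)^2\phi^2+k_1\big)\ge(v^2+k_1)z.
\]
On the same set, convexity of the exponential gives $z\le g\,(1-\sigma\omega/\log(1/\eps))$. Since $u_0\ge g-C\omega$, we have $z\le u_0$ for large $S$. Also $z=u$ on $M$, and $u_s-a\Delta u+(v^2+k_1)u\ge0$. As $\{z>u\}\subset\{z>0\}$, comparison gives $u\ge z$ for $s\le s_1$. Hence, on $M\times\{s_1\}$ and for large $S$,
\[
a\,\dn u\le a\,\dn z\le C+\frac{1+\eps}{1-\eps}\sqrt a\,gV\le(1+4\eps)\sqrt a\,gV.
\]

(b) This time set
\[
\sigma(s)=(1-\eps)Y(s),\qquad z=\eps g+(1-\eps)ge^{-\sigma\omega}+U(1-s)^+.
\]
Then $z\ge u$ on the parabolic boundary of $\Omega_t$. Since $\sigma\omega e^{-\sigma\omega}\le1$, we have $z_s\ge-C$. In a fixed neighborhood of $M$ we have $(1-\eps)^2a|\nabla\omega|^2\le\phi^2$, and outside it $\sigma^2e^{-\sigma\omega}\le C$. Therefore $a\Delta z\le(1-\eps)ge^{-\sigma\omega}V^2+CY$. Using $v\ge V\ge Y\ge S$, we find for large $S$ that
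\[
z_s-a\Delta z+v^2z\ge\eps gv^2-CY\ge Bv+A_1\ge u_s-a\Delta u+v^2u.
\]
So $u\le z$. On $M\times[1,t]$ we have $u=z$, and hence for large $S$
\[
a\,\dn u\ge a\,\dn z\ge(1-\eps)^2\sqrt a\,gV-C\ge(1-4\eps)\sqrt a\,gV.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\lambda\ge0$ with $\lambda+k>0$, and set $\nu=\lambda+k-\Lambda$. Then $V_s-b\Delta V+kV=\nu V$. For given $x$ and $t_0<t$, formula \eqref{greenk} reads
\begin{equation}\label{V}
V(x,t)=\langle V\rangle_{t_0}+\nu\int_{t_0}^t\langle V\rangle_s\,ds+I,\qquad I=\int_{t_0}^t\!\int_M\sqrt a\,gV\Psi.
\end{equation}
From now on we write $Y=Y(t)$. We will use the elementary bounds
\begin{equation}\label{elem}
\langle V\rangle_s\ge Ye^{-(\lambda+k)(t-s)},\qquad\int_0^te^{-ks}ds\le\frac{e^{\lambda t}}{\lambda+k}=\frac{Y}{(\lambda+k)S}.
\end{equation}

\emph{Upper bound.} Suppose $\lambda\ge0$ and $\nu>0$. We show that $v<V$ for all time if $S$ is large. This gives (i) on taking $\lambda=0$, and (ii) on letting $\lambda\downarrow\Lambda-k$.

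Take $S>2\|v_0\|_{\infty,\Omega}$. If the claim fails, there is a first time $t>0$ at which $v(x,t)=V(x,t)$ for some $x$. Let $t_0=0$ and $\tau=\min\{t,Y^{-2}\}$. On $\Omega_t$ we have $v_s-b\Delta v+kv\le CY^2$, so \eqref{greenk} gives $v(x,t)\le\langle v\rangle_{t-\tau}+C$. By Lemma \ref{transfer}, Lemma \ref{sharp}(a) and \eqref{elem},
\[
v(x,t)\le\tfrac12\langle V\rangle_0+(1+4\eps)I+C(1+\log Y+Y/S).
\]
Subtracting this from \eqref{V} gives
\[
\tfrac12\langle V\rangle_0+\nu\int_0^t\langle V\rangle_s\,ds\le4\eps I+C(1+\log Y+Y/S).
\]
By \eqref{elem}, the left side is at least $c_2Y$, where $c_2=\min\{1/2,\nu/(\lambda+k)\}$. By \eqref{V}, $I\le V(x,t)\le Y\max\phi$. Choose $\eps$ with $4\eps\max\phi\le c_2/2$. Since $Y\ge S$, we reach a contradiction when $S$ is large.

\emph{Lower bound.} Suppose $0<\lambda<\Lambda-k$, so that $\nu<0$. We show that $v>V$ for all time, provided that $S$ is large and
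\begin{equation}\label{large}
\min v_0\ge2Se^{2(B+k+\lambda)}\max\phi.
\end{equation}
Since $v_s-b\Delta v+(B+k)v\ge0$, condition \eqref{large} gives $v\ge2V$ for $s\le2$. If the claim fails, there is a first time $t>2$ at which $v(x,t)=V(x,t)$ for some $x$. Let $t_0=1$ and $0<\tau\le1$. The same differential inequality gives $e^{B\tau}v(x,t)\ge\langle v\rangle_{t-\tau}$.

By \eqref{kint}, we have $I\le C_1Y$, and the part of $I$ coming from $t-\tau<s<t$ is at most $C_1\sqrt\tau\,Y$. Here $C_1$ is independent of $\eps$, $\tau$, $S$ and $t$. Lemma \ref{transfer}, Lemma \ref{sharp}(b) and \eqref{elem} therefore give
\[
e^{B\tau}V(x,t)\ge\langle V\rangle_1+I-C_1(4\eps+\sqrt\tau)Y-C\big(1+\log(1/\tau)+Y/S\big).
\]
By \eqref{V} and \eqref{elem}, and because $t-1\ge1$ and $\lambda+k<\Lambda$,
\[
\langle V\rangle_1+I=V(x,t)+|\nu|\int_1^t\langle V\rangle_s\,ds\ge V(x,t)+|\nu|e^{-\Lambda}Y.
\]
Combining the last two inequalities and dividing by $Y\ge S$, we obtain
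\[
|\nu|e^{-\Lambda}\le(e^{B\tau}-1)\max\phi+C_1(4\eps+\sqrt\tau)+\frac CS\big(2+\log(1/\tau)\big).
\]
This is false if we first choose $\eps$ and $\tau$ small, and then $S$ large. The claim follows, and the size of $S$ depends on the solution only through $U$.

Taking $\lambda=(\Lambda-k)/2$ in \eqref{large} defines a number $S_*$ such that $\min v_0\ge S_*$ implies $\min_{\Ob}v(\cdot,t)\to\infty$. Now consider any solution with $\min_{\Ob}v(\cdot,t)\to\infty$, and any $\lambda\in(0,\Lambda-k)$. The bound $u\le U$ holds for all time, so we can apply the claim from a sufficiently late initial time. Hence $\liminf t^{-1}\log\min_{\Ob}v(\cdot,t)\ge\lambda$. Together with (ii), this proves (iii).
\end{proof}

\section{Examples and Open Questions}

\begin{example}
Take $R(u)=u$ and $h(v)=v^2\log^\gamma(e+v)$ in \eqref{two}, with $\gamma\ge0$, and let $v_0\not\equiv0$. By Theorem \ref{B}, the solution is global if and only if $\gamma\le1$. The case $\gamma=0$, $g=1$ is \eqref{BL} with $\beta=2$. For this case, Corollary \ref{growth} and Theorem \ref{C}(iii) show that $t^{-1}\log v\to\Lambda$ uniformly on $\Ob$.
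\end{example}

\begin{example}
System \eqref{cubic} contains the Gray--Scott model ($B=A_2=0$), the Schnakenberg model ($B=k_1=0$) and the Brusselator ($A_1=k_1=0$, $k=1$). Let $\Omega=(-X,X)$, and let $g$ be constant. Then $\phi(x)=\cosh(x\sqrt{\Lambda/b})$, and $\Lambda$ is determined by
\[
\sqrt{b\Lambda}\,\tanh\big(X\sqrt{\Lambda/b}\big)=\sqrt a\,g.
\]
So all solutions of the Brusselator are bounded if $\sqrt a\,g<\sqrt b\tanh(X/\sqrt b)$. If the opposite strict inequality holds, solutions with large $v_0$ grow exponentially. In particular, this happens on every interval when $ag^2\ge b$.
\end{example}

\begin{example}
Let $r$ and $s$ be positive integers. With unit rate constants, the reversible reaction $r\mathcal A+s\mathcal B\rightleftharpoons\mathcal C$ leads to
\[
f(z)=(r,\,s,\,-1)\,(z_3-z_1^rz_2^s).
\]
We have $f_1\le rz_3$, $f_2\le sz_3$ and $r^{-1}f_1+f_3=0$, so (H1) and (H2) hold. Condition (H3) allows $\mathcal C$ to be fed in all cases, $\mathcal A$ if $s\le2$, and $\mathcal B$ if $r\le2$. Hence, for $r,s\le2$, solutions are global under every combination of the boundary conditions in \eqref{sys}.
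\end{example}

We close with two questions that our arguments leave open. First, Theorem \ref{B} suggests that the quadratic bound in (H3) could be replaced by $f_i(z)\ge-h(|z|)$, for any positive nondecreasing $h$ satisfying \eqref{osgood}. Our proof of that theorem uses the boundedness of the consumed species, which is not available under (H1) alone. Second, when $k=\Lambda$, Theorem \ref{C} shows that solutions of \eqref{cubic} grow at most subexponentially, but it does not decide whether they are bounded.

\end{document}
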